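\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\Sigma}
\newcommand{\eqv}{\;\Leftrightarrow\;}

\title{A short proof of Krotov's reducibility test\\ for $n$-ary quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krotov proved that if the largest arity of an irreducible retract of an $n$-ary
quasigroup lies between $3$ and $n-3$, then the quasigroup is a repetition-free
superposition with that retract as the outer operation. We give a short
self-contained proof, valid for every finite or infinite order. The retracts
parallel to the given one are indexed by the points of a cube, and moving along a
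line of this cube permutes the symbols in a single coordinate. The decomposition
follows because permutations in different coordinates commute.
\end{abstract}

\section{Introduction.}

This note is about recognizing, from the retracts of a multary quasigroup, that it
is a repetition-free superposition of quasigroups of smaller arity. Krotov
\cite{Kro} found a test of this kind that holds for every order. It is one of the
steps in the classification of the $n$-quasigroups of order $4$ \cite{KP4}, and in
the proof that every irreducible $n$-quasigroup, $n\geq4$, has an irreducible
retract of arity $n-1$ or $n-2$ \cite{KP}. Both papers quote the test, and we know
of no proof other than the original one. Our aim is to give a simpler proof.

In \cite{Kro} the decomposition is built by induction over sets of variables. Each
step reconciles two superpositions whose inner quasigroups depend on the remaining
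variables as parameters. We work instead with commuting groups acting on retracts.
The induction then reduces to carrying one group element along a path, which takes
the one-line computation (\ref{e:commute}).

Throughout, $\A$ is a nonempty set, possibly infinite, with a distinguished element
$0$, and $\bar0$ is a word of zeros.

\begin{definition}[quasigroup]
An operation $q:\A^n\to\A$ is an \emph{$n$-quasigroup}, or a \emph{multary
quasigroup}, if the equation $q(z_1,\ldots,z_n)=z_{n+1}$ has exactly one solution in
each variable for all values of the others. As in \cite{Kro}, we write this equation
as $q\langle z_1,\ldots,z_{n+1}\rangle$. We identify $q$ with the set of solutions
in $\A^{n+1}$, so that an $n$-quasigroup has $n+1$ \emph{variables}.
\end{definition}

\begin{definition}[reducible, block]
A multary quasigroup $N$ is \emph{reducible} if its variables can be partitioned
into two collections $\bar s$ and $\bar t$, of at least two variables each, so that
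\begin{equation}\label{e:red}
N\langle\bar s,\bar t\rangle\eqv f(\bar s)=g(\bar t)
\end{equation}
for some multary quasigroups $f$ and $g$. We then call both $\bar s$ and $\bar t$
\emph{blocks} of $N$. Otherwise $N$ is \emph{irreducible}.
\end{definition}

The right side of (\ref{e:red}) says $g\langle\bar t,f(\bar s)\rangle$, so this is
the permutable reducibility of \cite{Kro}.

\begin{definition}[isotopic]
For $i=1,\ldots,k$, let $G_i$ be the group of maps $\A^k\to\A^k$ that apply a
permutation of $\A$ to the $i$th coordinate and keep the other coordinates. These
groups act on the $(k-1)$-quasigroups $K\subseteq\A^k$ by taking images. The
quasigroups $g_1\cdots g_kK$, where $g_i\in G_i$, are \emph{isotopic} to $K$.
\end{definition}

Isotopy preserves irreducibility. For $i\neq j$, every element of $G_i$ commutes
with every element of $G_j$.

\begin{definition}[retract]
A \emph{retract} of $N$ is a quasigroup obtained by giving constant values to at
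least one, but not all, of the variables of $N\langle\cdot\rangle$.
\end{definition}

\begin{theorem}[Krotov \cite{Kro}]\label{th}
Let $M$ be an $(n-1)$-quasigroup, and let the $(k-1)$-quasigroup $K$ have the largest
arity among the irreducible retracts of $M$. If $4\leq k\leq n-3$, then
\begin{equation}\label{e:th}
M\langle\bar z\rangle\eqv K\big\langle q^1(\bar z^1),\ldots,q^k(\bar z^k)\big\rangle
\end{equation}
for some partition of $\bar z$ into nonempty collections $\bar z^1,\ldots,\bar z^k$
and some multary quasigroups $q^1,\ldots,q^k$.
\end{theorem}

Since $k<n$, some $\bar z^i$ has at least two variables. Solving $K$ for its $i$th
variable shows that this $\bar z^i$ is a block of $M$. Replacing $n$ by $n+1$ gives
the test.

\begin{corollary}
An $n$-quasigroup is reducible whenever the largest arity of its irreducible
retracts is at least $3$ and at most $n-3$.
\end{corollary}

\begin{remark}
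The plan of attaching each fixed variable to a variable of $K$, and of examining the
retracts with one or two more variables than $K$, is Krotov's
\cite[Propositions~1, 2, 5]{Kro}. Our Lemmas~\ref{l:absorb} and~\ref{l:inner} are
variants of his Lemmas~3 and~2. For two fixed variables, Krotov and Potapov
\cite[Section~4]{KP} compare one-coordinate permutations around a square.
Uniqueness of the attachment appears in the proof of an analogous theorem for graphs
\cite{KroG}.

What we add is the treatment by orbits and the transport argument of
Proposition~\ref{p:transport}. This argument replaces the two-case induction
\cite[Proposition~6]{Kro} and the reconstruction lemma \cite[Lemma~4]{Kro} on which
it rests. Also, the six cases of \cite[Proposition~5]{Kro} become three, none of
which has to be excluded, and they give \cite[Proposition~4]{Kro} at the same time.
No result of these papers is assumed below.
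\end{remark}

\begin{remark}
1) Maximality of $K$ is used only for the retracts whose variables are those of $K$
together with one or two more. So we prove slightly more: (\ref{e:th}) holds for any
irreducible retract $K$ with $4\leq k\leq n-3$ for which these retracts are reducible.

2) For $k=n-2$ the theorem can fail \cite{Kro2}. The case $k=3$ lies outside the
theorem and is treated by another method in \cite{KP}. We need $k\geq4$ only for the
uniqueness in Proposition~\ref{p:line}.
\end{remark}

Section~\ref{s:aux} contains three direct consequences of the definitions, and
Section~\ref{s:proof} proves the theorem in three propositions. Appendix~A
illustrates the last of them, and Appendix~B collects the notation.

\section{Auxiliary statements.}\label{s:aux}

\begin{lemma}\label{l:absorb}
Let $(s,\bar u)$ be a block of $N$, where $s$ is a single variable. Then there are
permutations $\pi_{\bar u}$ of $\A$, depending only on $\bar u$, such that
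\[
N\langle s,\bar u,\bar t\rangle\eqv N\langle\pi_{\bar u}(s),\bar0,\bar t\rangle .
\]
\end{lemma}

\begin{proof}
With $f$ as in (\ref{e:red}), take $\pi_{\bar u}=f(\cdot,\bar0)^{-1}\circ f(\cdot,\bar u)$.
\end{proof}

\begin{lemma}\label{l:block}
If $N\langle\bar x,\bar y\rangle$ is reducible and becomes irreducible for some fixed
value of $\bar y$, then $N$ has a block with at most one variable from $\bar x$.
\end{lemma}

\begin{proof}
Otherwise each of $f$ and $g$ in (\ref{e:red}) has at least two arguments from
$\bar x$, so fixing $\bar y$ always leaves a reducible quasigroup.
\end{proof}

\begin{lemma}\label{l:inner}
Suppose that (\ref{e:th}) holds for some quasigroups $M$ and $K$ with $k\geq2$, some
partition of $\bar z$ into nonempty collections, and some maps $q^i$ onto $\A$. Then
every $q^i$ is a multary quasigroup.
\end{lemma}

\begin{proof}
Given $c\in\A$, take a word of $K$ whose $i$th letter is $c$. For each $j\neq i$, fix
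$\bar z^j$ so that $q^j(\bar z^j)$ is the $j$th letter of this word. Then
$M\langle\bar z\rangle$ is equivalent to $q^i(\bar z^i)=c$, so this equation is
uniquely solvable in each variable.
\end{proof}

\section{Theorem proof.}\label{s:proof}

Write the variables of $M$ as $(\bar x,\bar y)$, where $\bar x=(x_1,\ldots,x_k)$ are
the variables of $K$ and $\bar y\in\A^m$, $m=n-k$. Put
\[
K_{\bar y}=\{\bar x\in\A^k : M\langle\bar x,\bar y\rangle\}.
\]
After renaming symbols in the $y$-coordinates, we may assume that $K=K_{\bar0}$.

A \emph{line} (\emph{plane}) is a subset of $\A^m$ in which one coordinate (two
coordinates) is free and the others are constant. Along a line or a plane we show
only the free coordinates, writing $K_v$ or $K_{v,w}$. Restricting $\bar y$ to a line
or a plane gives a retract of $M$, because $k+2<n$. \emph{This retract is reducible},
by the maximality of $K$.

We say that a line or a plane \emph{has color $i$} if the quasigroups $K_{\bar y}$ at
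all its points lie in one $G_i$-orbit.

\begin{proposition}\label{p:line}
Every $K_{\bar y}$ is irreducible, and every line has exactly one color.
\end{proposition}

\begin{proof}
Consider a line on which some $K_v$ is irreducible. By Lemma~\ref{l:block}, the
retract over this line has a block $(x_i,v)$. By Lemma~\ref{l:absorb},
$K_v\in G_iK_0$ for all $v$. Thus the line has color $i$, and all its $K_v$ are
irreducible. Every point is reached from $\bar0$ by changing one coordinate at a
time, so every $K_{\bar y}$ is irreducible and every line has a color.

Suppose that a line has two colors, say $1$ and $2$. Then $\bar x\in K_v$ can be
expressed in two ways:
\[
K_0\langle q(x_1,v),x_2,x_3,\ldots,x_k\rangle\eqv
K_0\langle x_1,r(x_2,v),x_3,\ldots,x_k\rangle ,
\]
where $q(\cdot,v)$ and $r(\cdot,v)$ are permutations. By Lemma~\ref{l:inner}, $q$ and
$r$ are quasigroups. Put $x_1=0$. In the variables $v,x_2,\ldots,x_k$, the left side
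is isotopic to $K_0$ and hence irreducible. The right side has the block $(x_2,v)$,
since at least two variables $x_3,\ldots,x_k$ remain. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:plane}
Every plane either has a color or satisfies
\begin{equation}\label{e:prod}
K_{v,w}=g_vh_wK_{0,0}\quad\mbox{for all }v,w,\qquad
\mbox{where } g_v\in G_i,\ h_w\in G_j,\ i\neq j .
\end{equation}
In both cases, parallel lines of the plane have the same color.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:block}, the retract over the plane has a block $(x_i,v,w)$, $(v,w)$,
or $(x_i,v)$, after interchanging $v$ and $w$ if necessary. Let $j$ be the color of
the line $v=0$, so that $K_{0,w}=h_wK_{0,0}$ with $h_w\in G_j$. In the three cases
Lemma~\ref{l:absorb} gives
\[
\begin{array}{ll}
(x_i,v,w): & K_{v,w}\in G_iK_{0,0};\\[2pt]
(v,w):     & K_{v,w}=K_{0,\pi_v(w)}\in G_jK_{0,0};\\[2pt]
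(x_i,v):   & K_{v,w}=g_vK_{0,w}=g_vh_wK_{0,0},\quad g_v\in G_i .
\end{array}
\]
So the plane has a color, shared by all its lines, unless the third case holds with
$i\neq j$. That case is (\ref{e:prod}). There $g_v$ and $h_w$ commute, so the lines
with $v$ free have color $i$ and the lines with $w$ free have color $j$.
\end{proof}

Any two parallel lines are joined by a chain of parallel lines in which neighbors lie
in a common plane. Hence the color of a line depends only on its free coordinate, and
we call it the color of that coordinate. Let $\bar y^i$ be the collection, possibly
empty, of the $y$-coordinates of color $i$.

\begin{proposition}\label{p:transport}
Fix $i$ and write $\bar y=(\bar u,\bar t)$, where $\bar u=\bar y^i$. For every value
of $\bar u$ there is $g^i_{\bar u}\in G_i$ such that
$K_{\bar u,\bar t}=g^i_{\bar u}K_{\bar0,\bar t}$ for all $\bar t$.
\end{proposition}

\begin{proof}
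We can pass from $\bar0$ to $\bar u$ one coordinate at a time and multiply the group
elements obtained. So it is enough to take $\bar u$ and $\bar u'$ that differ in one
coordinate and to find $g\in G_i$ such that
\begin{equation}\label{e:step}
K_{\bar u',\bar t}=gK_{\bar u,\bar t}
\end{equation}
for all $\bar t$. The points $(\bar u,\bar0)$ and $(\bar u',\bar0)$ lie on a line of
color $i$, so some $g\in G_i$ satisfies (\ref{e:step}) at $\bar t=\bar0$. It remains
to show that (\ref{e:step}) persists, with the same $g$, when $\bar t$ is changed to
$\bar t'$ in one coordinate.

That coordinate has a color $j\neq i$. The four points formed from $\bar u,\bar u'$
and $\bar t,\bar t'$ lie in a plane with lines of colors $i$ and $j$. By the
uniqueness in Proposition~\ref{p:line}, this plane has no color, so it satisfies
(\ref{e:prod}). Therefore one element $h\in G_j$, of the form $h_{w'}h_w^{-1}$, gives
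both $K_{\bar u,\bar t'}=hK_{\bar u,\bar t}$ and
$K_{\bar u',\bar t'}=hK_{\bar u',\bar t}$. Hence
\begin{equation}\label{e:commute}
K_{\bar u',\bar t'}=hgK_{\bar u,\bar t}=ghK_{\bar u,\bar t}=gK_{\bar u,\bar t'},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th}]
Use Proposition~\ref{p:transport} to replace $\bar y^1,\ldots,\bar y^k$ by zeros in
turn. This gives
\[
K_{\bar y}=g^1_{\bar y^1}\cdots g^k_{\bar y^k}K .
\]
Let $q^i(\cdot,\bar y^i)$ be the permutation that the inverse of $g^i_{\bar y^i}$
applies to the $i$th coordinate. The last equality says that
\[
M\langle\bar x,\bar y\rangle\eqv
K\big\langle q^1(x_1,\bar y^1),\ldots,q^k(x_k,\bar y^k)\big\rangle .
\]
By Lemma~\ref{l:inner}, the maps $q^i$ are multary quasigroups. This is (\ref{e:th})
with $\bar z^i=(x_i,\bar y^i)$.
\end{proof}

\section*{Appendix A. An example}

Take the situation of \cite[Appendix~A]{Kro}: $k=4$, $m=3$, the coordinates $y_1,y_2$
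have color $1$, and $y_3$ has color $2$. Given $\bar y$, choose $a,b\in G_1$ and
$c\in G_2$ with
\[
K_{y_1,0,0}=aK,\qquad K_{y_1,y_2,0}=bK_{y_1,0,0},\qquad K_{0,0,y_3}=cK .
\]
Here $a$ and $b$ depend only on $y_1,y_2$, and $c$ only on $y_3$. By
(\ref{e:commute}), the same $a$ and $b$ serve when the third coordinate is $y_3$
instead of $0$. Thus
\[
K_{y_1,y_2,y_3}=bK_{y_1,0,y_3}=baK_{0,0,y_3}=bacK,
\]
that is, $M\langle\bar x,\bar y\rangle\eqv
K\langle q^1(x_1,y_1,y_2),q^2(x_2,y_3),x_3,x_4\rangle$.

\section*{Appendix B. Notation list}

\begin{itemize}
\item $N\langle\bar z\rangle$: the word $\bar z$ belongs to the graph of $N$.
\item $G_i$: the group that permutes the symbols in the $i$th coordinate of $\A^k$.
\item $K_{\bar y}$: the retract of $M$ in the variables $\bar x$ at the point $\bar y$.
\item $\bar y^i$: the $y$-coordinates of color $i$.
\end{itemize}

\end{document}
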